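\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ints}[1]{\llbracket #1\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Refined Horton--Strahler numbers, leaf by leaf]{Refined Horton--Strahler numbers, leaf by leaf:\\ a non-recursive bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined Horton--Strahler number of a tree is the largest $r$ such that a certain balanced binary tree $\tau_r$ embeds in it. Addario-Berry, Albenque, Donderwinkel and Khanfir matched this number with the height of a Dyck path by a recursive bijection, and asked for a non-recursive one.

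We give such a bijection and use it to prove a stronger identity. Label each leaf of a full binary tree with the largest $r$ for which it belongs to a copy of $\tau_r$. Our bijection turns leaves into down-steps, and the label of a leaf into the running maximum of the path at the corresponding step. The labels therefore encode the entire running maximum, of which the height is the final value.

We also determine exactly which sequences of trees can replace $(\tau_r)$ in this result: their sets of internal vertices must be closed under taking subwords. Finally, we extend the correspondence with the height to plane trees of arbitrary degrees, and we prove it bijectively for every increasing sequence of binary patterns.
\end{abstract}
\maketitle

\section{Introduction}

This paper attaches a refined Horton--Strahler number to every leaf of a binary tree, and identifies the joint distribution of all these numbers by means of a one-pass bijection with Dyck paths. We start with the definitions and with what is already known, and then state the results.

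Let $\cU$ be the set of finite words in the positive integers, with empty word $\emptyset$. The \emph{ancestors} of a word are its prefixes, including the word itself, and $u\wedge v$ is the longest common prefix of $u$ and $v$. A \emph{plane tree} is a finite set $t\subset\cU$ containing $\emptyset$ such that $uj\in t$ implies $u,u1,\ldots,u(j-1)\in t$. We write $L(t)$ for its set of leaves and $I(t)=t\setminus L(t)$ for its set of internal vertices. The tree is \emph{full binary} if every internal vertex has two children, and $\cB(n)$ denotes the set of full binary trees with $n$ internal vertices. An \emph{embedding} of one tree in another is an injection that preserves the lexicographic order and the operation $\wedge$.

The \emph{Horton--Strahler number} of $t$, which originates in the study of river networks \cite{Hor,Str}, is the largest $s$ such that the complete binary tree $\cb(s)$ of height $s$ embeds in $t$. Its distribution is governed by Dyck paths. Let $\cD(n)$ be the set of maps $d:\ints{0,2n}\to\mathbb Z_{\ge0}$ with increments $\pm1$ and $d(0)=d(2n)=0$, where $\ints{j,k}=\{j,\ldots,k\}$, and let $\|d\|=\max d$. Flajolet, Raoult \& Vuillemin \cite{FRV} and Kemp \cite{Kemp} found that the Horton--Strahler number on $\cB(n)$ is equidistributed with $\lfloor\log_2(1+\|d\|)\rfloor$ on $\cD(n)$, and Fran\c con \cite{Fra} explained this by a recursive bijection. Zeilberger \cite{Zei} and Viennot \cite{Vie} gave related bijections involving plane trees, also on the logarithmic scale.

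Addario-Berry, Albenque, Donderwinkel \& Khanfir \cite{AADK} removed the logarithm. Write $(t_1,t_2)$ for the tree whose root has left subtree $t_1$ and right subtree $t_2$, and set
\[
\tau_0=\{\emptyset\},\qquad \tau_r=(\tau_{\lfloor r/2\rfloor},\tau_{\lfloor (r-1)/2\rfloor})\quad\text{for }r\ge1 .
\]
These trees, known in computer science as Braun trees \cite{Oka}, satisfy $\tau_{2^s-1}=\cb(s)$. The \emph{refined Horton--Strahler number} $\cS(t)$ is the largest $r$ such that $\tau_r$ embeds in $t$. The main theorem of \cite{AADK} is that
\begin{equation}\label{eq:old}
|\{t\in\cB(n):\cS(t)=h\}|=|\{d\in\cD(n):\|d\|=h\}|\qquad\text{for all }n,h\ge0 .
\end{equation}
It is proved there by a recursive bijection, and finding a non-recursive one is left as an open problem.

As a counting statement, \eqref{eq:old} is known in greater generality. Call $\beta=(\beta_r)_{r\ge0}$ a \emph{chain} if $\beta_r\in\cB(r)$ and $\beta_r$ embeds in $\beta_{r+1}$ for every $r$, and define $\cS_\beta$ like $\cS$ with $\beta_r$ in place of $\tau_r$. Dairyko, Pudwell, Tyner \& Wynn \cite[Theorem~1]{DPTW} showed with generating functions that the number of trees of $\cB(n)$ in which a given full binary tree does not embed depends only on $n$ and on the size of that tree; see also \cite{GMN}. Hence \eqref{eq:old} holds for every $\cS_\beta$. We do not use either result in our proofs.

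To state our refinement, define a \emph{copy} of a full binary tree $\alpha$ in $t$ to be a set of leaves of $t$ of the form $\varphi(L(\alpha))$, where $\varphi:\alpha\to t$ is an embedding. For $x\in L(t)$, let
\[
\cS(t,x)=\max\{r: x\text{ belongs to a copy of }\tau_r\text{ in }t\},
\]
so that $\cS(t)=\max_x\cS(t,x)$. Define $\cS_\beta(t,x)$ likewise. For $d\in\cD(n)$, put $d(2n+1)=-1$ and call $i\in\ints{0,2n}$ a \emph{descent} if $d(i+1)<d(i)$. There are $n+1$ descents. Let $\bar d(i)=\max_{j\le i}d(j)$ be the running maximum. Here is the main result.

\begin{thm}\label{thm:main}
For every $n\ge0$ there is a bijection $\Psi:\cB(n)\to\cD(n)$ with the following property. If $d=\Psi(t)$, then there is a bijection $x\mapsto i(x)$ from the leaves of $t$ to the descents of $d$ such that
\[
\cS(t,x)=\bar d(i(x))\qquad\text{for all }x\in L(t).
\]
In particular, $\cS(t)=\|d\|$.
\end{thm}

The map $\Psi$ visits each vertex of the tree once, and writes an up-step for an internal vertex and a down-step for a leaf. Its inverse reads the path once from left to right. Neither map calls itself or needs to know $n$ or $h$ in advance, so this solves the problem posed in \cite{AADK}. The theorem also says that $d$ first reaches a level $r\le\cS(t)$ at time $r+2|\{x:\cS(t,x)<r\}|$. Thus the multiset of the numbers $\cS(t,x)$ carries the same information as the function $\bar d$. A product formula and a scaling limit for this multiset are given in Corollaries~\ref{cor:product} and~\ref{cor:limit}.

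Unlike \eqref{eq:old}, Theorem~\ref{thm:main} depends on the shapes of the trees $\tau_r$, and we can say precisely how. A \emph{subword} of $u$ is obtained by deleting any set of letters from $u$. Call a full binary tree $\alpha$ \emph{hereditary} if $I(\alpha)$ contains all subwords of its elements, and call a chain hereditary if all its members are. We will see that $(\tau_r)$ is hereditary. The tree with internal vertices $\emptyset,1,12$ is not.

\begin{thm}\label{thm:chains}
Let $\beta$ be a chain.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:main} holds with $\cS_\beta$ in place of $\cS$ if and only if $\beta$ is hereditary.
\item[(b)] Whether or not $\beta$ is hereditary, there is an explicit bijection $\cB(n)\to\cD(n)$ that sends $\cS_\beta(t)$ to the height.
\end{enumerate}
\end{thm}

Part (b) is a bijective version of the theorem of \cite{DPTW}. Our last result removes the restriction to binary trees. We split a path of $\cD(n)$ into $n$ consecutive pairs of steps, each of type $UU$, $UD$, $DU$ or $DD$, where $U$ stands for up and $D$ for down.

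\begin{thm}\label{thm:plane}
Let $\beta$ be a hereditary chain, for instance $(\tau_r)$. There is a bijection $\widehat\Psi$ from the plane trees with $n$ edges to $\cD(n)$ such that
\[
\cS_\beta(t)=\big\lfloor \|\widehat\Psi(t)\|/2\big\rfloor .
\]
The number of vertices of $t$ with one child (resp.\ at least two children) is the number of pairs $UD$ (resp.\ $UU$) in $\widehat\Psi(t)$.
\end{thm}

This bijection is also non-recursive, and on full binary trees it is $\Psi$ with every step doubled.

Section~\ref{sec:shapes} introduces reduced addresses, on which both bijections are based. Theorems~\ref{thm:main} and~\ref{thm:plane} are proved in Sections~\ref{sec:bij} and~\ref{sec:plane}, and the proof of Theorem~\ref{thm:chains} is completed in Section~\ref{sec:chains}. It is standard that a tree can be encoded by exploring it in any of many orders and counting the active vertices (see, e.g., \cite[Remark~4.1]{Cur}). Encodings of plane trees with four types of steps are classical too \cite{DS}. What is new here is the order of exploration and its relation to embeddings. The bijection of Theorem~\ref{thm:chains}(b) is of a different kind: it is recursive, and it adapts the idea from \cite{AADK} of matching subtrees along a spine with excursions from an intermediate level. We do not know a one-pass bijection for general chains.

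Two last conventions will be convenient. We write $\theta_ut=\{v:uv\in t\}$ for the subtree at $u$. We say that $t$ \emph{contains} $\alpha$ if $\alpha$ embeds in $t$, and \emph{avoids} $\alpha$ otherwise; the notation $\alpha\subseteq t$ always means inclusion of sets of words.

\section{Reduced addresses and hereditary trees}\label{sec:shapes}

An \emph{antichain} is a finite non-empty set $A\subset\cU$ in which no element is an ancestor of another. A word is \emph{occupied} if it is an ancestor of an element of $A$, and is a \emph{fork} of $A$ if it has at least two occupied children. The forks are thus the words $a\wedge a'$ with $a\ne a'$ in $A$. We call $A$ \emph{binary} if every fork has exactly two occupied children. This is automatic when $A$ lies in a full binary tree.

Let $A$ be a binary antichain and let $a\in A$. List the forks of $A$ that are ancestors of $a$ as $v_1,\ldots,v_k$, by increasing length. Put $c_j=1$ if $a$ descends from the left occupied child of $v_j$, and $c_j=2$ otherwise. The \emph{reduced address} of $a$ is
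\[
\pi_A(a)=c_1\ldots c_k .
\]
Splitting $A$ at its shortest fork shows inductively that the reduced addresses are distinct and are the leaves of a tree $\sh A\in\cB(|A|-1)$, which we call the \emph{shape} of $A$. It is the tree spanned by $A$, with all vertices having one child suppressed.

\begin{lem}\label{lem:shape}
Let $A$ be a binary antichain.
\begin{enumerate}
\item[(a)] Replacing an element of $A$ by one of its descendants changes no reduced address. Replacing $a\in A$ by two of its children changes the shape by giving two children to the leaf $\pi_A(a)$.
\item[(b)] The copies of a full binary tree $\alpha$ in a plane tree $t$ are the binary antichains $B\subseteq L(t)$ with $\sh B=\alpha$. There is a copy if and only if $t$ contains $\alpha$.
\item[(c)] Let $B$ be a binary antichain and let $a\in A\cap B$. Suppose that for every $b\in B\setminus\{a\}$ there is $a'\in A\setminus\{a\}$ such that $a\wedge a'=a\wedge b$, and such that $a'$ and $b$ are on the same side of $a$ in the lexicographic order. Then $\pi_B(a)$ is a subword of $\pi_A(a)$.
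\end{enumerate}
\end{lem}

\begin{proof}
In (a), the first operation changes neither the forks nor their occupied children, and the second only creates the new fork $a$.

For (b), let $\varphi:\alpha\to t$ be an embedding. For $u\in I(\alpha)$, the vertices $\varphi(u1)$ and $\varphi(u2)$ descend from distinct children of $\varphi(u)$, in this left-to-right order. So $\varphi(L(\alpha))$ is a binary antichain with set of forks $\varphi(I(\alpha))$, in which $\varphi(y)$ has reduced address $y$. By (a), its elements can be replaced by leaves of $t$ without changing the shape. Conversely, if $\sh B=\alpha$, we get an embedding by sending $u\in\alpha$ to the longest common prefix of those $b\in B$ for which $\pi_B(b)$ begins with $u$.

For (c), the hypothesis says that each fork of $B$ that is an ancestor of $a$ is also a fork of $A$, and contributes the same letter to both reduced addresses.
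\end{proof}

\begin{lem}\label{lem:delete}
Let $\alpha$ be hereditary and let $A$ be a binary antichain with $\sh A\subseteq\alpha$. Then $\sh B\subseteq\alpha$ for every non-empty $B\subseteq A$.
\end{lem}

\begin{proof}
It suffices to show that $\pi_B(b)\in\alpha$ for $b\in B$, and we may assume that this word is not empty. By Lemma~\ref{lem:shape}(c) it is a subword of $\pi_A(b)\in\alpha$. The parent of $\pi_B(b)$ is then a subword of the parent of $\pi_A(b)$. The latter parent lies in $I(\alpha)$, so the former does too, and $\pi_B(b)\in\alpha$.
\end{proof}

Now let $\beta$ be a hereditary chain. Applying Lemma~\ref{lem:delete} with $A=L(\beta_{r+1})$ and with $B$ a copy of $\beta_r$ gives $\beta_r\subseteq\beta_{r+1}$. We give \emph{rank} $r$ to the unique word in $I(\beta_{r+1})\setminus I(\beta_r)$, and rank $\infty$ to the words that are internal in no $\beta_r$. Thus
\begin{equation}\label{eq:rank}
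I(\beta_r)=\{u:\rk(u)<r\}.
\end{equation}

\begin{lem}\label{lem:small}
Every $\alpha\in\cB(k)$ has a leaf of rank at most $k$. In particular, it has a unique leaf of least rank.
\end{lem}

\begin{proof}
The set $I(\beta_{k+1})\setminus I(\alpha)$ is non-empty, by cardinality. A shortest word in it is either $\emptyset$ or has its parent in $I(\alpha)$, so it is a leaf of $\alpha$.
\end{proof}

\begin{prop}\label{prop:braun}
The chain $(\tau_r)$ is hereditary, and its rank function on $\{1,2\}^*$ is
\[
\rk(u_1\ldots u_\ell)=\sum_{j=1}^{\ell}u_j2^{j-1}.
\]
\end{prop}

\begin{proof}
Denote the sum by $N(u)$; it is the usual array indexing of Braun trees. We have $N(\emptyset)=0$ and $N(cu)=c+2N(u)$. For $r\ge1$, it follows that $N(1u)<r$ if and only if $N(u)<\lfloor r/2\rfloor$, and that $N(2u)<r$ if and only if $N(u)<\lfloor(r-1)/2\rfloor$. By induction, $I(\tau_r)=\{u:N(u)<r\}$. Deleting a letter decreases $N$, so this set is closed under taking subwords.
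\end{proof}

\section{The bijection}\label{sec:bij}

Fix a hereditary chain $\beta$. The \emph{first element} of a binary antichain $A$ is the $a\in A$ that minimizes $\rk(\pi_A(a))$. By Lemma~\ref{lem:small}, it is well defined and satisfies
\begin{equation}\label{eq:first}
\rk(\pi_A(a))\le|A|-1 .
\end{equation}

We explore $t\in\cB(n)$ using sets $A_i$ of \emph{active} vertices, starting from $A_0=\{\emptyset\}$. As long as $A_i$ is non-empty, we \emph{select} its first element $a_i$ and put
\begin{equation}\label{eq:explore}
A_{i+1}=\begin{cases}(A_i\setminus\{a_i\})\cup\{a_i1,a_i2\}&\text{if }a_i\in I(t),\\ A_i\setminus\{a_i\}&\text{if }a_i\in L(t).\end{cases}
\end{equation}
We then define
\[
\Psi(t)(i)=|A_i|-1 .
\]
Reduced addresses are taken relative to the current active set, so the priority of a vertex may change when another active vertex is removed.

For example, take $\beta=(\tau_r)$ and the tree with leaves $111,1121,1122,121,122,2$. The exploration runs as follows.
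\[
\begin{array}{c|ccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10\\ \hline
a_i&\emptyset&1&2&11&12&111&112&1121&1122&121&122\\
\pi_{A_i}(a_i)&\emptyset&1&2&1&2&11&1&11&1&1&\emptyset\\
\Psi(t)(i)&0&1&2&1&2&3&2&3&2&1&0
\end{array}
\]
The leaf $2$ is selected when the running maximum is $2$, and it lies in a copy of $\tau_2$ but in no copy of $\tau_3$. The other five leaves are selected when the running maximum is $3$, and each lies in a copy of $\tau_3$.

In view of Proposition~\ref{prop:braun}, the next statement contains both Theorem~\ref{thm:main} and the ``if'' part of Theorem~\ref{thm:chains}(a).

\begin{thm}\label{thm:bij}
The map $\Psi$ is a bijection from $\cB(n)$ to $\cD(n)$. If $d=\Psi(t)$, then $i\mapsto a_i$ is a bijection from the descents of $d$ to $L(t)$. For every $r\ge0$, a leaf $a_i$ belongs to a copy of $\beta_r$ if and only if $\bar d(i)\ge r$.
\end{thm}

We prove this through three lemmas. The first constructs the inverse of $\Psi$. The second shows that the path is high when the exploration first meets a copy of $\beta_r$, and the third finds copies of $\beta_r$ when the path first reaches level $r$.

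\begin{lem}\label{lem:inverse}
For $t\in\cB(n)$, the sequence $a_0,\ldots,a_{2n}$ lists each vertex of $t$ once, and the vertices of $t$ with an ancestor in $A_i$ are $a_i,\ldots,a_{2n}$. Moreover, $\Psi:\cB(n)\to\cD(n)$ is a bijection.
\end{lem}

\begin{proof}
Each non-empty $A_i$ is an antichain, so step \eqref{eq:explore} removes exactly $a_i$ from the set of vertices of $t$ with an active ancestor. This set is initially $t$, which proves the first assertion. In particular $A_i$ is empty for the first time at $i=2n+1$, so $\Psi(t)\in\cD(n)$.

Given $d\in\cD(n)$, start from $A_0=\{\emptyset\}$ and run \eqref{eq:explore}, using its second line when $i$ is a descent of $d$ and its first line otherwise. Then $|A_i|=d(i)+1$, so the process ends at time $2n+1$, and every word that becomes active is eventually selected. A word other than $\emptyset$ becomes active only when its parent is selected, so no word is selected twice. Therefore $\Phi(d)=\{a_0,\ldots,a_{2n}\}$ is a tree of $\cB(n)$ whose leaves are the $a_i$ indexed by descents. By induction on $i$, the exploration of $\Phi(d)$ has the same active sets as the process driven by $d$, and the process driven by $\Psi(t)$ has the same active sets as the exploration of $t$. So $\Phi=\Psi^{-1}$.
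\end{proof}

\begin{lem}\label{lem:meet}
Let $B$ be a copy of $\beta_r$ in $t$, and let $i$ be the least index with $a_i\in B$. Then $|A_i|-1\ge r$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inverse}, each $b\in B\setminus\{a_i\}$ has an ancestor $a'\in A_i$, and $a'\ne a_i$ because $a_i$ is a leaf of $t$. As neither of $a_i,a'$ is an ancestor of the other, we have $a_i\wedge a'=a_i\wedge b$, and $a'$ and $b$ are on the same side of $a_i$. By Lemma~\ref{lem:shape}(c), $\pi_B(a_i)$ is a subword of $\pi_{A_i}(a_i)$. But $\pi_B(a_i)$ is a leaf of the hereditary tree $\beta_r$, so $\pi_{A_i}(a_i)\notin I(\beta_r)$. Now \eqref{eq:rank} and \eqref{eq:first} give
\[
r\le\rk(\pi_{A_i}(a_i))\le|A_i|-1. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:record}
If $T$ is the least index with $|A_T|-1=r$, then $\sh{A_T}=\beta_r$.
\end{lem}

\begin{proof}
We show by induction that $\sh{A_i}\subseteq\beta_r$ for $i\le T$; this is clear for $i=0$. Let $i<T$. Then $|A_i|-1<r$, so $\pi_{A_i}(a_i)\in I(\beta_r)$ by \eqref{eq:first} and \eqref{eq:rank}. If $a_i$ is replaced by two children, then $\sh{A_{i+1}}\subseteq\beta_r$ by Lemma~\ref{lem:shape}(a). If $a_i$ is removed, the same holds by Lemma~\ref{lem:delete}. Finally, $\sh{A_T}$ and $\beta_r$ both have $r$ internal vertices, so they are equal.
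\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
The first two assertions follow from Lemma~\ref{lem:inverse} and \eqref{eq:explore}. If $a_i$ belongs to a copy of $\beta_r$, then $\bar d(i)\ge r$ by Lemma~\ref{lem:meet}. Conversely, let $a_i$ be a leaf with $\bar d(i)\ge r$, and let $T\le i$ be the first time at which $d$ equals $r$. By Lemma~\ref{lem:inverse}, $a_i$ has an ancestor in $A_T$. Replace this ancestor by $a_i$, and each other element of $A_T$ by any leaf of $t$ descending from it. By Lemmas~\ref{lem:record} and~\ref{lem:shape}, the result is a copy of $\beta_r$ containing $a_i$.
\end{proof}

We record two consequences for $\cS$; they hold equally for $\cS_\beta$ when $\beta$ is hereditary. Define polynomials by $Q_0=Q_1=1$ and $Q_{r+1}(z)=Q_r(z)-zQ_{r-1}(z)$.

\begin{cor}\label{cor:product}
For $h\ge1$, summing over all full binary trees $t$ with $\cS(t)=h$, we have
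\[
\sum_{t}\ \prod_{x\in L(t)}z_{\cS(t,x)}=\frac{z_h^{\,h+1}}{Q_{h+1}(z_h)}\prod_{r=1}^{h-1}\frac{Q_r(z_r)}{Q_{r+1}(z_r)} .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we may sum over Dyck paths of height $h$, with weight $z_{\bar d(i)}$ for each descent $i$. Let $C_r(z)$ count Dyck paths of height at most $r$ by half-length. Then $C_0=1$ and $C_r=1/(1-zC_{r-1})$, so $C_r=Q_r/Q_{r+1}$, as in \cite{BKR}. For $r<h$, the part of the path between its first visits to $r$ and $r+1$ is an upside-down Dyck path of height at most $r$ followed by an up-step, and contributes $C_r(z_r)$. Cut the remaining part at its first visits to $h-1,\ldots,0,-1$. It contributes $\prod_{j=0}^hz_hC_j(z_h)=z_h^{h+1}/Q_{h+1}(z_h)$.
\end{proof}

\begin{cor}\label{cor:limit}
Let $t$ be uniform in $\cB(n)$, and let $s_0\le\dots\le s_n$ be the numbers $\cS(t,x)$, $x\in L(t)$, in increasing order. If $\mathbf e$ is a standard Brownian excursion, then as $n\to\infty$,
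\[
\Big(\frac{s_{\lfloor ny\rfloor}}{\sqrt{2n}}\Big)_{y\in[0,1]}\longrightarrow\Big(\max_{[0,y]}\mathbf e\Big)_{y\in[0,1]}
\]
in distribution for the Skorokhod topology.
\end{cor}

\begin{proof}
The path $d=\Psi(t)$ is uniform in $\cD(n)$. By Kaigh's theorem \cite{Kai}, the linear interpolation of $y\mapsto d(2ny)/\sqrt{2n}$ converges in distribution to $\mathbf e$ for the uniform norm. Let $i_0<\dots<i_n$ be the descents of $d$. Then $s_j=\bar d(i_j)$ and $i_j=2j+d(i_j)$. Hence $\sup_y|i_{\lfloor ny\rfloor}/(2n)-y|\to0$ in probability, and the claim follows from the continuity of $\mathbf e$.
\end{proof}

At $y=1$ this recovers the limit law implied by \eqref{eq:old}. Khanfir \cite{Kha} proved a corresponding identity in law for the Brownian tree.

\section{Plane trees}\label{sec:plane}

We keep the hereditary chain $\beta$, and now let $t$ be a plane tree with $n$ edges. To keep the active set binary, we activate only the two outermost children of a vertex and let the others wait. For a binary antichain $A\subseteq t$, let $W(A)$ be the set of \emph{waiting} vertices, namely the children of a fork of $A$ that lie strictly between its two occupied children. A waiting vertex is unoccupied and its parent is a strict ancestor of an element of $A$, so $A\cup W(A)$ is an antichain.

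Start from $A_0=\{\emptyset\}$. At step $i$, select the first element $a_i$ of $A_i$. If $a_i$ is a leaf and $A_i=\{a_i\}$, stop. Otherwise, form $A_{i+1}$ and write a pair of steps according to the rules below. In the last two rules, $v$ is the longest fork of $A_i$ that is an ancestor of $a_i$, and $v'$ is its child that is an ancestor of $a_i$.
\begin{itemize}
\item[$UU$:] If $a_i$ has at least two children, replace it by its first and last children.
\item[$UD$:] If $a_i$ has one child, replace it by that child.
\item[$DU$:] If $a_i$ is a leaf and $v$ has a waiting child, replace $a_i$ by the waiting child of $v$ adjacent to $v'$.
\item[$DD$:] If $a_i$ is a leaf and $v$ has no waiting child, remove $a_i$.
\end{itemize}
Let $\widehat\Psi(t)$ be the resulting path. In the last two cases, $a_i$ is the only active descendant of $v'$. It follows that each $A_i$ is a binary antichain, and that the moves $UD$ and $DU$ do not change its shape.

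\begin{lem}\label{lem:planebij}
The sequence $a_0,\ldots,a_n$ lists each vertex of $t$ once, and the vertices of $t$ with an ancestor in $A_i\cup W(A_i)$ are $a_i,\ldots,a_n$. Moreover, $\widehat\Psi$ is a bijection from the plane trees with $n$ edges to $\cD(n)$.
\end{lem}

\begin{proof}
The moves $UU$ and $UD$ change $A_i\cup W(A_i)$ by replacing $a_i$ with all of its children. The move $DU$ removes $a_i$ and turns one waiting vertex into an active one. The move $DD$ removes $a_i$ and destroys the fork $v$, which has no waiting child, while all other forks keep their occupied children. In every case, the set of vertices with an active or waiting ancestor loses exactly $a_i$. This set is initially $t$, and it consists of the selected vertex alone when the process stops. This proves the first assertion.

The path $d=\widehat\Psi(t)$ therefore has $2n$ steps, and
\begin{equation}\label{eq:even}
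d(2i)=2(|A_i|-1)\qquad\text{for }0\le i\le n.
\end{equation}
We have $|A_n|=1$, and a pair begins with $D$ only if $|A_i|\ge2$. Hence $d\in\cD(n)$.

Let $t_i=A_0\cup\dots\cup A_i$, viewed as an ordered rooted tree with the vertices of $A_i$ marked, up to isomorphism. This object determines the forks of $A_i$, the reduced addresses, and so $a_i$. Together with the next pair of steps, it determines $t_{i+1}$. Indeed, we unmark $a_i$. For $UU$ or $UD$, we give it two marked children or one. For $DU$, we insert a marked child of $v$ between its two occupied children. These are adjacent in $t_i$, since a waiting vertex is neither active nor previously selected. As $t_n=t$, the map $\widehat\Psi$ is injective. Its domain and $\cD(n)$ are both counted by the $n$th Catalan number, so it is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The statement about $UD$ and $UU$ holds by construction. A Dyck path takes every value between $0$ and its height, and takes even values at even times. By \eqref{eq:even}, it thus remains to prove that $\cS_\beta(t)=\max_i(|A_i|-1)$.

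The moves $UD$ and $DU$ preserve the shape, so the proof of Lemma~\ref{lem:record} applies unchanged. Hence, if $|A_i|-1$ reaches $r$, then $t$ has a binary antichain of shape $\beta_r$, and $\cS_\beta(t)\ge r$ by Lemma~\ref{lem:shape}.

Conversely, let $B$ be a copy of $\beta_r$ and let $a=a_i$ be the earliest selected element of $B$. We check the hypothesis of Lemma~\ref{lem:shape}(c) with $A=A_i$. By Lemma~\ref{lem:planebij}, each $b\in B\setminus\{a\}$ has an ancestor $w\in A_i\cup W(A_i)$, and $w\ne a$ since $a$ is a leaf. Then $a\wedge w=a\wedge b$, and $w$ and $b$ are on the same side of $a$. If $w\in A_i$, take $a'=w$.

Otherwise $w$ is a waiting child of a fork $q$. Take for $a'$ an active descendant of the right occupied child of $q$ if $w$ is to the right of $a$, and of the left occupied child if not. Then $a'$ and $w$ are on the same side of $a$. If $q$ is an ancestor of $a$, then $a$ descends from the other occupied child of $q$, and $a\wedge a'=q=a\wedge w$. If it is not, then $a\wedge a'=a\wedge q=a\wedge w$.

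So the leaf $\pi_B(a)$ of $\beta_r$ is a subword of $\pi_{A_i}(a)$. As in Lemma~\ref{lem:meet}, we conclude that $r\le\rk(\pi_{A_i}(a))\le|A_i|-1$.
\end{proof}

\section{Arbitrary chains}\label{sec:chains}

All trees in this section are full binary. We first show that heredity is necessary for the leaf-by-leaf identity.

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:chains}(a)]
Suppose that $\alpha=\beta_r$ is not hereditary. A path $d\in\cD(n)$ satisfies $\bar d(i)\ge r$ at all its descents if and only if it begins with $r$ up-steps. Cutting the rest at its first visits to $r-1,\ldots,0$ identifies such paths with $(r+1)$-tuples of Dyck paths of total length $2(n-r)$. They are therefore as numerous as the trees $t\in\cB(n)$ with $\alpha\subseteq t$. In each such tree, every leaf belongs to a copy of $\alpha$, by Lemma~\ref{lem:shape}. It now suffices to find one more tree $t$, with $\alpha\not\subseteq t$, in which every leaf belongs to a copy of $\alpha$. For its size $n$, the trees with $\min_x\cS_\beta(t,x)\ge r$ will then outnumber the paths to which they must be sent.

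Let $H$ be the height of $\alpha$. We use the following observation. Let $x$ be a leaf of a tree, and suppose that a subword $y=x_{j_1}\ldots x_{j_k}$ of $x$ is a leaf of $\alpha$. Suppose also that for each $m$, the subtree at the sibling of $x_1\ldots x_{j_m}$ is complete of height at least $H$. Then $x$ belongs to a copy of $\alpha$. Indeed, send $y$ to $x$ and $y_1\ldots y_{m-1}$ to $x_1\ldots x_{j_m-1}$, and embed the subtree of $\alpha$ at the sibling of $y_1\ldots y_m$ in the $m$th complete subtree, with leaves going to leaves.

This applies to every leaf of $\cb(s)$ when $s\ge3H$. Among its first $2H$ letters some letter $c$ occurs at least $H$ times, and $\alpha$ has a leaf $c\ldots c$ of length at most $H$.

Since $\alpha$ is not hereditary, some $u\in I(\alpha)$ has a subword outside $I(\alpha)$. The shortest prefix of that subword lying outside $I(\alpha)$ is a leaf of $\alpha$, and is again a subword of $u$. Let $t$ be $\cb(4H)$ with the strict descendants of $u$ removed. Then $u\in L(t)$, so $\alpha\not\subseteq t$. The subtrees branching off the path from the root to $u$ are complete of height at least $3H$. Their leaves belong to copies of $\alpha$ by the previous paragraph, and so does $u$ by the observation.
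\end{proof}

We turn to Theorem~\ref{thm:chains}(b). Let $\Av(\alpha)$ be the set of trees that avoid $\alpha$. Let $\Min(\alpha)$ be the set of trees $t$ that contain $\alpha$ while $\theta_ut$ avoids $\alpha$ for all $u\in t\setminus\{\emptyset\}$. If $\alpha$ has at least two leaves and $y$ is one of them, write $\alpha-y=\sh{L(\alpha)\setminus\{y\}}$.

Among walks of positive length with steps $\pm1$ whose intermediate values all lie in $\ints{1,k-1}$, let $E_k$ consist of those from $0$ to $0$, and $P_k$ of those from $0$ to $k$. The \emph{weight} of a tree is its number of leaves, the weight of a walk is half its length, and weights add over tuples.

\begin{prop}\label{prop:general}
Let $\alpha$ have $k$ leaves and let $y$ be one of them. There are explicit weight-preserving bijections
\[
f_\alpha:\Av(\alpha)\to E_k\qquad\text{and}\qquad g_\alpha:\Min(\alpha)\to P_k\times P_k,
\]
depending on $y$, such that $f_\alpha(\Av(\alpha-y))=E_{k-1}$ when $k\ge2$.
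\end{prop}

\begin{proof}
We use induction on $k$. For $k=1$, the sets $\Av(\alpha)$ and $E_1$ are empty, while $\Min(\alpha)$ and $P_1\times P_1$ each have a single element, of weight $1$.

Now let $\alpha=(\lambda,\rho)$, where $\lambda$ has $a$ leaves and $\rho$ has $b=k-a$ leaves. After reflecting all trees if necessary, we may assume that $y=2y'$. We apply the induction hypothesis to $\lambda$ with its leftmost leaf, and to $\rho$ with $y'$. By considering the image of the root, we see that
\begin{equation}\label{eq:root}
\begin{gathered}
(t_1,t_2)\text{ avoids }\alpha\text{ if and only if }t_1,t_2\in\Av(\alpha)\\
\text{and at least one of }t_1\in\Av(\lambda),\ t_2\in\Av(\rho)\text{ holds.}
\end{gathered}
\end{equation}

Let $\Sigma$ be the set of finite sequences in the disjoint union $\Av(\lambda)\sqcup\Av(\rho)$. We call the entries \emph{left} or \emph{right} according to the part they come from. For $\sigma\in\Sigma$ and a tree $t$, put $\sigma[t]=t$ if $\sigma$ is empty. If $\sigma$ consists of $s$ followed by $\sigma'$, put $\sigma[t]=(s,\sigma'[t])$ when $s$ is a left entry and $\sigma[t]=(\sigma'[t],s)$ when it is a right entry. We claim that $(\sigma,t)\mapsto\sigma[t]$ gives weight-preserving bijections
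\begin{equation}\label{eq:spine}
\Sigma\times\Min(\gamma)\longrightarrow\Av(\alpha)\setminus\Av(\gamma)\qquad\text{for }\gamma=\lambda\text{ and }\gamma=\rho .
\end{equation}
By symmetry it suffices to treat $\gamma=\lambda$. A tree $t\in\Min(\lambda)$ avoids $\alpha$, so $\sigma[t]$ avoids $\alpha$ by repeated use of \eqref{eq:root}; it clearly contains $\lambda$. Conversely, a tree of $\Av(\alpha)\setminus\Av(\lambda)$ falls into exactly one of three cases.
\begin{itemize}
\item It lies in $\Min(\lambda)$.
\item It is $(t_1,t_2)$, where $t_1$ avoids $\lambda$ and $t_2$ contains $\lambda$.
\item It is $(t_1,t_2)$, where $t_1$ contains $\lambda$, so that $t_2$ avoids $\rho$ by \eqref{eq:root}.
\end{itemize}
These cases force $\sigma$ respectively to be empty, to begin with the left entry $t_1$, and to begin with the right entry $t_2$. Induction on the size of the tree gives existence and uniqueness of $(\sigma,t)$, which proves the claim.

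For $\sigma\in\Sigma$, replace each left entry $s$ by the walk $a-f_\lambda(s)$ and each right entry $s$ by $a+f_\rho(s)$, and concatenate these walks to obtain $\omega(\sigma)$. Then $\omega$ is a weight-preserving bijection from $\Sigma$ to the set of walks from $a$ to $a$ within $\ints{1,k-1}$, including the walk of length zero.

Let $f_\alpha$ agree with $f_\lambda$ on $\Av(\lambda)$. Its image there is $E_a$, the set of walks in $E_k$ that do not visit $a$. For $t\in\Min(\lambda)$ with $g_\lambda(t)=(p,q)$, set
\[
f_\alpha(\sigma[t])=p\cdot\omega(\sigma)\cdot\overleftarrow{q},
\]
where the dot denotes concatenation and the arrow denotes time reversal. Cutting a walk at its first and last visits to $a$, and using \eqref{eq:spine}, shows that $f_\alpha$ is a bijection onto $E_k$.

By \eqref{eq:root} and \eqref{eq:spine}, the elements of $\Min(\alpha)$ are exactly the trees $(\sigma[t],\sigma'[t'])$ with $\sigma,\sigma'\in\Sigma$, $t\in\Min(\lambda)$ and $t'\in\Min(\rho)$, and this representation is unique. If $g_\lambda(t)=(p,q)$ and $g_\rho(t')=(p',q')$, set
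\[
g_\alpha\big((\sigma[t],\sigma'[t'])\big)=\big(p\cdot\omega(\sigma)\cdot(a+p'),\ q\cdot\omega(\sigma')\cdot(a+q')\big).
\]
The same cutting shows that $g_\alpha$ is a bijection onto $P_k\times P_k$. Both maps preserve weight.

It remains to identify the image of $\Av(\alpha-y)$. If $b=1$, then $\alpha-y=\lambda$ and $k-1=a$, so the image is $E_{k-1}$. If $b\ge2$, then $\alpha-y=(\lambda,\rho-y')$ and $a\le k-2$. The trees in $\Av(\lambda)$ avoid $\alpha-y$ and are sent into $E_{k-1}$. By \eqref{eq:spine} applied to both $\alpha$ and $\alpha-y$, a tree $\sigma[t]$ with $t\in\Min(\lambda)$ avoids $\alpha-y$ if and only if all right entries of $\sigma$ avoid $\rho-y'$. By induction, this means that their images under $f_\rho$ lie in $E_{b-1}$. That is equivalent to $\max\omega(\sigma)\le k-2$, and so to $f_\alpha(\sigma[t])\in E_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}(b)]
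Fix $h\ge0$. A copy of $\beta_h$ in $\beta_{h+1}$ omits exactly one leaf, so $\beta_h=\beta_{h+1}-y$ for some leaf $y$; take the leftmost such $y$. Proposition~\ref{prop:general} gives a weight-preserving bijection
\[
\{t:\cS_\beta(t)=h\}=\Av(\beta_{h+1})\setminus\Av(\beta_h)\longrightarrow E_{h+2}\setminus E_{h+1}.
\]
It matches the trees having $n+1$ leaves with the positive excursions of length $2n+2$ and maximum $h+1$. Deleting the first and last steps and subtracting $1$ turns these excursions into the paths of $\cD(n)$ of height $h$. Taking the union over $h$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AADK} L. Addario-Berry, M. Albenque, S. Donderwinkel and R. Khanfir. Refined Horton--Strahler numbers I: a discrete bijection. arXiv:2406.03025, 2024.

\bibitem{BKR} N. G. de Bruijn, D. E. Knuth and S. O. Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}, pages 15--22. Academic Press, 1972.

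\bibitem{Cur} N. Curien. A random walk among random graphs. arXiv:2412.19752.

\bibitem{DPTW} M. Dairyko, L. Pudwell, S. Tyner and C. Wynn. Non-contiguous pattern avoidance in binary trees. \emph{Electron. J. Combin.}, 19(3):P22, 2012.

\bibitem{DS} E. Deutsch and L. W. Shapiro. A bijection between ordered trees and 2-Motzkin paths and its many consequences. \emph{Discrete Math.}, 256:655--670, 2002.

\bibitem{FRV} P. Flajolet, J.-C. Raoult and J. Vuillemin. The number of registers required for evaluating arithmetic expressions. \emph{Theoret. Comput. Sci.}, 9:99--125, 1979.

\bibitem{Fra} J. Fran\c con. Sur le nombre de registres n\'ecessaires \`a l'\'evaluation d'une expression arithm\'etique. \emph{RAIRO Inform. Th\'eor.}, 18:355--364, 1984.

\bibitem{GMN} P. Gregor, T. M\"utze and Namrata. Combinatorial generation via permutation languages. VI. Binary trees. arXiv:2306.08420.

\bibitem{Hor} R. E. Horton. Erosional development of streams and their drainage basins; hydrophysical approach to quantitative morphology. \emph{GSA Bulletin}, 56:275--370, 1945.

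\bibitem{Kai} W. D. Kaigh. An invariance principle for random walk conditioned by a late return to zero. \emph{Ann. Probab.}, 4:115--121, 1976.

\bibitem{Kemp} R. Kemp. The average number of registers needed to evaluate a binary tree optimally. \emph{Acta Inform.}, 11:363--372, 1979.

\bibitem{Kha} R. Khanfir. Fluctuations of the Horton--Strahler number of stable Galton--Watson trees. arXiv:2401.13771.

\bibitem{Oka} C. Okasaki. Three algorithms on Braun trees. \emph{J. Funct. Programming}, 7:661--666, 1997.

\bibitem{Str} A. N. Strahler. Hypsometric (area-altitude) analysis of erosional topography. \emph{GSA Bulletin}, 63:1117--1142, 1952.

\bibitem{Vie} X. G. Viennot. A Strahler bijection between Dyck paths and planar trees. \emph{Discrete Math.}, 246:317--329, 2002.

\bibitem{Zei} D. Zeilberger. A bijection from ordered trees to binary trees that sends the pruning order to the Strahler number. \emph{Discrete Math.}, 82:89--92, 1990.

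\end{thebibliography}
\end{document}
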